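\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\def\pont{\hspace{-6pt}{\bf.\ }}
\def\qed{\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi}

\title{Partitioning $2$-edge-colored graphs into\\ $\alpha$ red and $\alpha$ blue paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vertex set of every red-blue edge-colored graph $G$
can be partitioned into at most $\alpha(G)$ red and at most
$\alpha(G)$ blue paths, where $\alpha(G)$ is the independence number.
This is the two-color case of a conjecture of S\'ark\"ozy, with paths
in place of cycles. The bound is sharp, it holds for every number of
vertices, and no vertex is left uncovered. It follows from a common
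generalization of the Gerencs\'er--Gy\'arf\'as theorem and the
undirected Gallai--Milgram theorem: there is a partition of $V(G)$
into paths, each changing color at most once, whose turning points
form an independent set. We also show that $V(G)$ can be partitioned
into at most $\alpha(G)$ monochromatic cycles and at most $\alpha(G)$
monochromatic paths, and we extend the first result to countable
graphs. The proofs are elementary.
\end{abstract}

\section{Background, summary of results.}

A {\em $t$-colored graph} is a graph whose edges are colored with $t$
colors. For $t=2$ the colors are red and blue. Graphs are simple, and
they are finite unless we say otherwise. As usual in this subject, the
empty set and a single vertex count as paths and as cycles of every
color, and a single edge counts as a cycle of its own color.

Gerencs\'er and Gy\'arf\'as \cite{GG} observed that the vertex set of
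every $2$-colored complete graph can be partitioned into a red path
and a blue path. Lehel's conjecture, that the same holds for cycles,
was proved by Bessy and Thomass\'e \cite{BT}. For $t$-colored complete
graphs, Gy\'arf\'as \cite{GY89} conjectured that $t$ monochromatic
paths suffice, and Erd\H os, Gy\'arf\'as and Pyber \cite{EGP}
conjectured that $t$ monochromatic cycles suffice. Pokrovskiy
\cite{PR} proved the first conjecture for $t=3$ and disproved the
second for all $t\ge 3$. The first has now been disproved as well. Li
and Wang \cite{LW} showed that $(1-o(1))t\log\log t$ paths may be
needed, and Liu and Wu \cite{LiuWu} found $4$-colored complete graphs
that need five paths.

When the host graph is not complete, the natural parameter is its
independence number. The theorem of Gallai and Milgram \cite{GM}
partitions the vertex set of any graph $G$ into at most $\alpha(G)$
paths, and P\'osa \cite{posa} showed that the paths can be replaced by
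cycles. S\'ark\"ozy \cite{SA} proposed the following colored version.

\begin{conjecture}\pont\label{saconj}
The vertex set of every $t$-colored graph $G$ can be partitioned into
at most $t\alpha(G)$ monochromatic cycles.
\end{conjecture}

By Pokrovskiy's examples, only the case $t=2$ remains. S\'ark\"ozy
\cite{SA} proved the upper bound $25(t\alpha)^2\log(t\alpha)$, where
$\alpha=\alpha(G)$. The work closest to ours is that of Balogh,
Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy \cite{BBGGS}. Using
connected matchings and the Regularity Lemma, they showed that for
$t=2$ and fixed $\alpha$, some $2\alpha$ disjoint monochromatic cycles
cover all but $o(n)$ of the $n$ vertices. To our knowledge, no
partition into $2\alpha$ pieces has been obtained for any
$\alpha\ge 2$, even when the pieces are allowed to be paths. Our main
result gives such a partition for every $\alpha$.

\begin{theorem}\pont\label{paths}
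The vertex set of every $2$-colored graph $G$ can be partitioned into
at most $\alpha(G)$ red paths and at most $\alpha(G)$ blue paths.
\end{theorem}

The total $2\alpha(G)$ cannot be lowered. For $s\ge 4$, color the
edges at one vertex of $K_s$ red and all other edges blue. There is no
monochromatic Hamiltonian path, so the union of $\alpha$ disjoint
copies needs $2\alpha$ paths.\footnote{The same example shows that
assuming $n\ge n_0(\alpha)$ would not make the problem easier. Adding
a large copy of this $K_s$ to any graph raises the independence number
by one and the number of paths needed by two.}

We deduce Theorem \ref{paths} from a stronger statement. A path is
{\em simple with turning point $v$} if it is the union of a red path
and a blue path that both start at $v$ and share no other vertex.
Either of the two may consist of $v$ alone.

\begin{theorem}\pont\label{simple}
Every $2$-colored graph $G$ has an independent set $J$ and a partition
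of $V(G)$ into paths $P_v$, $v\in J$, such that $P_v$ is simple with
turning point $v$.
\end{theorem}

For complete graphs this says that there is a simple Hamiltonian path,
which is the form in which the theorem of \cite{GG} is usually proved.
If all edges are red, it is the undirected Gallai--Milgram theorem.

The same structure allows us to close the paths in excess of
$\alpha(G)$ into cycles. The case $\alpha(G)=1$ of the next theorem is
classical, see \cite{GY83}.

\begin{theorem}\pont\label{half}
The vertex set of every $2$-colored graph $G$ can be partitioned into
at most $\alpha(G)$ monochromatic cycles and at most $\alpha(G)$
monochromatic paths.
\end{theorem}

We do not know how to close the remaining paths, so we do not prove
Conjecture \ref{saconj} itself for $t=2$.

The authors of \cite{BBGGS} also stated a conjecture for paths, in
which the bound on $\alpha(G)$ is replaced by a forbidden subgraph of
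the complement.

\begin{conjecture}\pont\label{hconj}
For every graph $H$ with $\chi(H)=k+1$ and every $t$, there is a
constant $c=c(H,t)$ with the following property. If $G$ is a
$t$-colored graph and $H\not\subseteq\overline G$, then some $kt$
disjoint monochromatic paths cover all but at most $c$ vertices of
$G$.
\end{conjecture}

They proved it for $t=2$ and $k=1$. For large $t$ it fails already
when $H=K_2$, by \cite{LW}. Theorem \ref{paths} settles the two-color
case for complete graphs $H$ of every chromatic number, with the best
possible constant.

\begin{corollary}\pont
Conjecture \ref{hconj} holds for $t=2$ and $H=K_{k+1}$, with $c=0$.
\end{corollary}

Rado \cite{RA} proved that a $t$-colored countably infinite complete
graph can be partitioned into at most $t$ monochromatic paths.
Combining his method with Theorem \ref{paths} gives the following
extension of the case $t=2$.

\begin{theorem}\pont\label{countable}
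Let $G$ be a countable $2$-colored graph with $\alpha(G)$ finite. Then
$V(G)$ can be partitioned into at most $\alpha(G)$ red and at most
$\alpha(G)$ blue paths, each of them finite or one-way infinite.
\end{theorem}

The key to the finite results is the choice of the quantity to be
minimized. It is not the number of paths. We consider spanning
subgraphs of maximum degree at most two, and we count the vertices at
which the subgraph stops or changes color.\footnote{In a complete
graph this number can be made at most two, since there is a
Hamiltonian cycle consisting of at most two monochromatic paths
\cite{GY83,RAY}.} A red edge between two such vertices can be used to
enlarge the red part without raising the count, and the same holds for
blue. We first exhaust the red moves and then the blue ones.
Minimality guarantees that the blue moves never make a red move
available again. The pattern, in which one color only retreats while
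the other advances, is modeled on the deferred acceptance argument of
Gale and Shapley \cite{GS} and on the related theorem of Sands, Sauer
and Woodrow \cite{SSW} on monochromatic paths in digraphs. Neither
result is used in the proof.

The structure theorem is proved in Section \ref{systems}. Theorems
\ref{paths}, \ref{simple} and \ref{half} are derived from it in
Section \ref{partitions}, and Theorem \ref{countable} is proved in
Section \ref{infinite}.

\section{Systems without conflicts.}\label{systems}

Let $G$ be a $2$-colored graph. A {\em system} is a spanning subgraph
$F$ of $G$ that has maximum degree at most two and contains no
monochromatic cycle of length three or more. The spanning subgraph
with no edges is an example.

A vertex is {\em red} in $F$ if it is incident with two red edges of
$F$, and {\em blue} in $F$ if it is incident with two blue edges of
$F$. Every other vertex is a {\em joint}, and $I(F)$ denotes the set
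of joints. Thus a joint is incident with at most one red edge and at
most one blue edge of $F$. A {\em red leaf} is a vertex of degree one
in $F$ whose edge is red, and a {\em blue leaf} is defined in the same
way. Leaves are joints.

Consider the graph whose vertices are the red vertices and the joints,
and whose edges are the red edges of $F$. Its components are paths,
and we call them the {\em red segments} of $F$. {\em Blue segments}
are defined symmetrically. A segment is {\em trivial} if it has only
one vertex. The following facts are immediate from the definitions.
\begin{itemize}
\item The ends of a segment are joints, and its inner vertices are not.
\item A vertex that is not a joint lies in exactly one segment.
\item A joint is an end of exactly one red segment and of exactly one
blue segment, either of which may be trivial.
\end{itemize}

A {\em red conflict} of $F$ is a red edge of $G$ whose ends are joints
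lying in different red segments. A {\em blue conflict} is a blue edge
of $G$ whose ends are joints lying in different blue segments. A
conflict is never an edge of $F$.

To {\em switch} a red conflict $uv$, we do the following.
\begin{enumerate}
\item Add the edge $uv$ to $F$.
\item For each $w\in\{u,v\}$ that is now incident with two red edges,
delete the blue edge of $F$ at $w$, if there is one.
\end{enumerate}
A blue conflict is switched in the same way, with the colors
interchanged. The next lemma is stated for red, and it holds for blue
by symmetry.

\begin{lemma}\pont\label{switch}
Let $F'$ be obtained from a system $F$ by switching a red conflict
$uv$. Then $F'$ is a system, it has one more red edge than $F$, and
$|I(F')|\le |I(F)|$. Each deleted edge is incident with a vertex of
$I(F)\setminus I(F')$. Moreover, if $|I(F')|=|I(F)|$, then
\begin{itemize}
\item[(i)] neither $u$ nor $v$ is a red leaf of $F$;
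\item[(ii)] every vertex of $I(F')\setminus I(F)$ is a blue leaf of $F'$.
\end{itemize}
\end{lemma}

\noindent {\bf Proof.} Let $S$ be the set of those $w\in\{u,v\}$ that
are incident with a red edge of $F$. In $F'$, a vertex of $S$ has two
red edges and no blue edge. A vertex of $\{u,v\}\setminus S$ has one
red edge and at most one blue edge. No other degree increases, so $F'$
has maximum degree at most two. The new edge links two different red
segments, so it creates no red cycle. Hence $F'$ is a system, and it
has one more red edge than $F$.

The description of the degrees shows that $I(F)\setminus I(F')=S$. Let
$D$ be the set of deleted edges. Each edge of $D$ is incident with a
vertex of $S$, and each vertex of $S$ has at most one blue edge in
$F$. A vertex of $I(F')\setminus I(F)$ was not a joint and has lost an
edge, so it is blue in $F$ and is incident with an edge of $D$. An
edge of $D$ contains at most one such vertex, because one of its ends
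is in $S$. Therefore
\begin{equation}\label{count}
|I(F')\setminus I(F)|\le |D|\le |S|=|I(F)\setminus I(F')|,
\end{equation}
which gives $|I(F')|\le |I(F)|$.

Suppose that $|I(F')|=|I(F)|$. Then both inequalities in (\ref{count})
are equalities. From $|D|=|S|$ we see that every vertex of $S$ has a
blue edge in $F$. A red leaf in $\{u,v\}$ would belong to $S$ and have
no blue edge, so (i) holds. From $|I(F')\setminus I(F)|=|D|$ we see
that every new joint is incident with exactly one edge of $D$. It had
two blue edges in $F$ and it is different from $u$ and $v$, so it is a
blue leaf of $F'$. This proves (ii). \qed

\begin{theorem}\pont\label{noconflict}
Every $2$-colored graph has a system without conflicts.
\end{theorem}

\noindent {\bf Proof.} Call a system {\em minimal} if it has the least
possible number of joints. By Lemma \ref{switch}, switching a conflict
of a minimal system produces a minimal system, and conclusions (i) and
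(ii) apply to every such switch. In particular,
\begin{equation}\label{leaf}
\mbox{in a minimal system, no red conflict contains a red leaf.}
\end{equation}

A minimal system with the largest number of red edges has no red
conflict, since a switch would add a red edge. So there are minimal
systems without red conflicts. Among them, choose $F$ with the largest
number of blue edges. We show that $F$ has no blue conflict either.

Suppose that it has one, and let $F'$ be the result of switching it.
Then $F'$ is minimal and has more blue edges than $F$. By the choice
of $F$, the system $F'$ has a red conflict $xy$.

By the blue version of Lemma \ref{switch}(ii), every vertex of
$I(F')\setminus I(F)$ is a red leaf of $F'$. By (\ref{leaf}) applied
to $F'$, neither $x$ nor $y$ is a red leaf of $F'$. Hence $x$ and $y$
are joints of $F$ as well as of $F'$. Since the red edge $xy$ is not a
conflict of $F$, the vertices $x$ and $y$ are the two ends of one red
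segment $P$ of $F$.

Every edge deleted in the switch is incident with a vertex of
$I(F)\setminus I(F')$. The only joints of $F$ on $P$ are $x$ and $y$,
and both of them belong to $I(F')$. Thus no edge of $P$ is deleted,
and $x$ and $y$ lie in the same red segment of $F'$. This contradicts
the assumption that $xy$ is a red conflict of $F'$. \qed\\

\noindent {\bf Remark.} The proof gives a polynomial time algorithm,
although it starts from an extremal choice. Call a switch {\em
reducing} if it lowers the number of joints. Start from the system
with no edges. Switch red conflicts until none is left, and then
switch blue conflicts until none is left. Whenever a reducing switch
of either color is available, perform it first and return to the red
phase.

Minimality was used above only to exclude reducing switches.
Therefore, as long as no reducing switch is available, no red conflict
appears during the blue phase. The edges of each color form a forest,
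so on $n$ vertices each phase consists of fewer than $n$ switches.
There are fewer than $n$ reducing switches. Hence a system without
conflicts is reached after $O(n^2)$ switches.

\section{From systems to partitions.}\label{partitions}

Throughout this section $F$ is a system without conflicts, given by
Theorem \ref{noconflict}, and $I=I(F)$. Define a multigraph $\Gamma$
on the vertex set $I$ as follows. For each nontrivial segment, put an
edge between its two ends and give this edge the color of the segment.

\begin{lemma}\pont\label{gamma}
The multigraph $\Gamma$ is bipartite and has maximum degree at most
two. For every edge $uv$ of $G[I]$, there is a segment with ends $u$
and $v$ that has the same color as $uv$. In particular, $G[I]$ is
bipartite.
\end{lemma}

\noindent {\bf Proof.} A joint lies in one red segment and one blue
segment, so $\Gamma$ has at most one edge of each color at each
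vertex. Thus its maximum degree is at most two, and the colors
alternate along each of its cycles, which are therefore even. An edge
of $G[I]$ is not a conflict, so its ends lie in the same segment of
its own color. Being joints, they are the ends of this segment. \qed\\

\noindent {\bf Proof of Theorem \ref{simple}.} Let $J$ be one class of
a bipartition of $\Gamma$, chosen so that it contains all isolated
vertices of $\Gamma$. By Lemma \ref{gamma}, $J$ is independent in $G$.

For $v\in J$, let $R_v$ and $B_v$ be the red and the blue segment at
$v$. Every nontrivial segment has exactly one end in $J$, so it occurs
exactly once among the $R_v$ and $B_v$. A vertex that lies in no
nontrivial segment is an isolated vertex of $\Gamma$, so it is in $J$.
Hence the paths $R_v$ and $B_v$, $v\in J$, cover $V(G)$.

A vertex $v\in J$ lies in $R_v$ and $B_v$ and in no other of these
paths. A vertex outside $J$ lies in two of them only if it is a joint.
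In that case it is the far end of some $R_u$ and the far end of some
$B_v$, where possibly $u=v$. Delete every such vertex from the blue
path containing it, and let $B'_v$ be what remains of $B_v$. Then
$B'_v$ is a blue path starting at $v$, and it meets $R_v$ only in $v$.
The paths $P_v=R_v\cup B'_v$ are simple with turning point $v$, and
they partition $V(G)$. \qed\\

\noindent {\bf Proof of Theorem \ref{paths}.} In the notation above,
the red paths $R_v$ and the blue paths $B'_v-v$, for $v\in J$,
partition $V(G)$. Since $J$ is independent, $|J|\le\alpha(G)$. \qed\\

\noindent {\bf Proof of Theorem \ref{half}.} Let $M$ be a maximum
matching of the bipartite graph $G[I]$. By K\H onig's theorem,
$\alpha(G[I])=|I|-|M|$. Since also $2|M|\le |I|$, we have
\begin{equation}\label{konig}
|M|\le |I|-|M|\le\alpha(G).
\end{equation}

For each $uv\in M$, Lemma \ref{gamma} gives a segment with ends $u$
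and $v$ in the color of $uv$. Together with $uv$ it forms a
monochromatic cycle. (If the segment has only two vertices, this cycle
is the edge $uv$ itself.) Different segments can meet only in their
ends, and $M$ is a matching, so these $|M|$ cycles are disjoint.

Let $\mathcal S$ consist of all nontrivial segments, together with the
isolated vertices of $\Gamma$ regarded as one-vertex paths. The
members of $\mathcal S$ cover $V(G)$. Since $\Gamma$ has maximum
degree at most two, it has at most as many edges as non-isolated
vertices, and so $|\mathcal S|\le |I|$. Remove from $\mathcal S$ the
$|M|$ segments that were closed into cycles. At most $|I|-|M|$
monochromatic paths remain, and they cover every vertex that is not on
the cycles.

Each of these paths meets the cycles and the other paths only in its
ends. Delete an end if it lies on one of the cycles, and assign an end
shared by two of the paths to just one of them. We obtain a partition
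of $V(G)$ into $|M|$ monochromatic cycles and at most $|I|-|M|$
monochromatic paths. The theorem now follows from (\ref{konig}). \qed

\section{Countable graphs.}\label{infinite}

We use the familiar ultrafilter form of Rado's argument to cover all
but finitely many vertices. The independence number of the finite
remainder turns out to be just small enough for Theorem \ref{paths}.\\

\noindent {\bf Proof of Theorem \ref{countable}.} Put
$\alpha=\alpha(G)$ and $V_1=V(G)$. If $V_i$ has been defined and is
infinite, choose a nonprincipal ultrafilter $\mathcal U_i$ on $V_i$
and set
$$V_{i+1}=\{v\in V_i:\ N(v)\cap V_i\notin\mathcal U_i\}.$$
Let $X\subseteq V_{i+1}$ be independent. Since $X$ is finite, the set
of vertices of $V_i$ that lie in $X$ or have a neighbor in $X$ is not
in $\mathcal U_i$. So some vertex of $V_i$ extends $X$ to a larger
independent set, and
$$\alpha(G[V_{i+1}])\le\alpha(G[V_i])-1.$$
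Hence the process stops, for some $j\le\alpha$, at a finite set
$W=V_{j+1}$ with $\alpha(G[W])\le\alpha-j$. By Theorem \ref{paths},
$W$ can be partitioned into at most $\alpha-j$ red and at most
$\alpha-j$ blue paths. It remains to partition $V(G)\setminus W$ into
at most $j$ paths of each color.

If $v\in V_i\setminus V_{i+1}$ with $i\le j$, then there is a color
$c$ such that the set of vertices of $V_i$ joined to $v$ in color $c$
belongs to $\mathcal U_i$. We say that $v$ has {\em type} $(i,c)$. Two
vertices of type $(i,c)$ have infinitely many common neighbors in
color $c$.

We build a path $Q_{i,c}$ of color $c$ for each of the $2j$ types. All
of these paths are empty at the start, and at every stage the last
vertex of a nonempty $Q_{i,c}$ has type $(i,c)$. Take the vertices of
$V(G)\setminus W$ in the order of a fixed enumeration. If the current
vertex $v$ is already covered, do nothing. Otherwise let $(i,c)$ be
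its type. If $Q_{i,c}$ is empty, start it at $v$. If its last vertex
is $u$, choose a common neighbor $w$ of $u$ and $v$ in color $c$ that
is neither in $W$ nor on any of the paths built so far. This is
possible because only finitely many vertices are excluded. Append $w$
and then $v$ to $Q_{i,c}$.

The resulting paths are disjoint, each is finite or one-way infinite,
and together they cover exactly $V(G)\setminus W$. \qed\\

Two cases of S\'ark\"ozy's problem are left open by this paper. One is
Conjecture \ref{saconj} for $t=2$, which asks for the paths in Theorem
\ref{half} to be replaced by cycles. The other is whether every
$3$-colored graph $G$ can be partitioned into $3\alpha(G)$
monochromatic paths. This is true for $\alpha(G)=1$ by \cite{PR},
while the corresponding statement for four colors is false by
\cite{LiuWu}.

\end{document}
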